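\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\db}{\bar\partial}
\newcommand{\sla}[1]{\gamma\!\cdot\! #1}
\begin{document}

\title{A Five-Loop Infrared Singularity of the Noncommutative Chern-Simons
Field Coupled to Fundamental Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2+1 dimensional noncommutative $U(N)$ Chern-Simons field
minimally coupled to $N_f$ fermions in the fundamental representation, a
model known to have no nonintegrable infrared singularities at one loop.
Power counting leaves room for only one such singularity, a linear pole in
the two point function of the gauge field. We show that this pole cancels at
two, three and four loops for all $N$ and $N_f$. At five loops its residue is
gauge independent and proportional to $NN_f^2(16N-N_f)$. In particular, the
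$U(1)$ model with one fermion develops a nonintegrable singularity at that
order, although it contains no adjoint matter. The residue follows from two
resummations, valid to all loop orders, which between them cover every
five-loop contribution.
\end{abstract}
\maketitle

\section{Introduction}

In a noncommutative field theory part of the ultraviolet divergences
reappear as singularities at small momentum \cite{Filk,MVS}. When this
ultraviolet/infrared (UV/IR) mixing is stronger than logarithmic, the
singular subgraphs cannot be integrated over inside larger graphs and the
loop expansion ceases to be defined. The pure Chern-Simons (CS) theory escapes
the problem \cite{Bichl,Das}. Its couplings to matter were examined by Asano,
Brito, Gomes, Petrov and da Silva \cite{Asano}. They found that scalar or
adjoint matter generates dangerous singularities unless further fields are
added, whereas a minimally coupled fermion in the fundamental representation
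is safe at one loop.

Later work has dealt mostly with supersymmetric models. There are one-loop
studies of the nonabelian and ${\cal N}=2$ theories \cite{susy} and of the
ABJM theory \cite{ABJM}, and an all-loop study of the superrenormalizable
Maxwell-CS theory \cite{MCS}. For the fundamental fermion, the simplest
nonsupersymmetric model to pass the one-loop test, we know of no determination
of the infrared singularities at higher orders. The question is open because
the one-loop argument rests on the planarity of the matter graphs, which is
lost at two loops.

Here we answer this question for the gauge group $U(N)$ and $N_f$ flavors. The
only candidate for a nonintegrable singularity is a term
\begin{equation}
\Pi_{\mu\nu}(p)=-\frac{\chi}{2\pi}\,
\frac{\tilde p_\mu\tilde p_\nu}{|\tilde p|^3}+\cdots,
\qquad \tilde p_\mu=\Theta_{\mu\nu}p_\nu ,
\label{pole}
\end{equation}
in the self-energy of the $U(1)$ part of the gauge field. With $e^2$ the
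inverse of the CS coefficient, we find
\begin{equation}
\chi=\frac{e^8}{2048\,\pi^2}\,N N_f^2\,(16N-N_f)+O(e^{10}).
\label{main}
\end{equation}
The order $e^{2(L-1)}$ corresponds to $L$ loops. Thus the one-loop result of
\cite{Asano} extends to four loops and, unless $N_f=16N$, no further. For the
model of that reference $\chi=15e^8/2048\pi^2+O(e^{10})$.

Several known ideas enter the derivation. At one loop, poles of the form
(\ref{pole}) were related to a potential between matrix eigenvalues and to open
Wilson lines in \cite{VR,AL}. We use the first relation at higher orders. We
also use the $1/N_f$ expansion of the nonabelian theory \cite{Gracey}, and the
light-cone gauge solution for the planar fermion propagator
\cite{Giombi,Thermal}. The main new step is the evaluation, in closed form, of
the sum of all planar vacuum graphs with two fermion loops.

The calculation is perturbative, and power divergences are discarded as in
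dimensional regularization. Equation (\ref{main}) is the complete result for
the graphs of genus zero. That graphs with handles add no pole is a consequence
of the usual power counting \cite{MVS,CR}, which we recall below. We do not
prove a convergence theorem for them.

Section \ref{model} introduces the model and locates its possible
singularities. In Section \ref{vac} the residue $\chi$ is expressed through
vacuum graphs of the commutative theory. The terms of order $N^0$ and $N^1$ are
summed in Section \ref{largeNf}, and those with one and two fermion loops in
Sections \ref{one} and \ref{two}. The pieces are assembled in Section
\ref{five}, and Section \ref{concl} contains our conclusions.

\section{The model and its possible infrared singularities}
\label{model}

We work in Euclidean space, with $\Theta_{12}=\theta$ as the only independent
noncommutativity parameter and the Pauli matrices as $\gamma_\mu$. The action is
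\begin{equation}
{\cal S}=\frac{i}{2e^2}\int d^3x\,\epsilon_{\mu\nu\rho}\tr\Big(A_\mu*\partial_\nu
A_\rho-\frac{2i}{3}A_\mu*A_\nu*A_\rho\Big)
+\int d^3x\,\bar\psi*\big[\gamma_\mu(\partial_\mu-iA_\mu*)+M\big]\psi ,
\end{equation}
plus gauge fixing and ghost terms. For $N=N_f=1$ this is the fermionic model of
\cite{Asano}, up to the rescaling $A\to eA$ and the sign of $\Theta$. The gauge
propagator is $\delta_{il}\delta_{jk}\Delta_{\mu\nu}$, with
\begin{equation}
\Delta_{\mu\nu}(k)=e^2\epsilon_{\mu\nu\rho}\frac{k_\rho}{k^2}
\qquad\mbox{or}\qquad
\Delta_{\mu\nu}(k)=e^2\epsilon_{\mu\nu\rho}\frac{n_\rho}{n\cdot k}
\label{prop}
\end{equation}
in the Landau gauge and in the gauge $n\cdot A=0$, respectively. Its overall
sign depends on the orientation of space and will not affect our results for
$\chi$. We write $\int_k=\int d^3k/(2\pi)^3$.

Graphs are drawn with double lines. Each fermion loop bounds a {\em flavor
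face}, which gives a factor $N_f$ and is never entered by gauge lines. All other
faces are {\em color faces}, and give a factor $N$ if no external line ends on
them. On a graph of genus zero we assign a momentum to each face, so that every
line carries the difference of the momenta on its two sides.

In the Landau gauge each external ghost line factors out its own momentum. The
superficial degree of divergence \cite{Asano} then becomes
\begin{equation}
d=3-N_A-N_\psi-\tfrac32N_c ,
\label{deg}
\end{equation}
where $N_A$, $N_\psi$ and $N_c$ count the external gauge, fermion and ghost
lines. The Moyal phases act on this divergence in two ways \cite{Filk,MVS,CR}.

1. On a graph of genus $g$ there is a phase bilinear in the loop momenta, given
by an antisymmetric matrix ${\sf I}$ of rank $2g$. Introduce Schwinger
parameters, and let ${\sf Q}$ be the resulting quadratic form on the $L$ loops.
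The two noncommuting directions give $1/\det({\sf Q}+\theta{\sf I}/2)$ in place
of $1/\det{\sf Q}$. When all parameters are scaled by $s\to0$, this determinant
behaves as $s^{L-2g}$ rather than $s^L$. The degree is therefore lowered to
$d-4g$, which is negative for $g\geq1$.

2. On a graph of genus zero, a face of momentum $\ell$ into which a total
external momentum $p$ flows carries the phase $e^{i\ell\cdot\tilde p}$. If all
external lines end on one face, the integral is that of the commutative theory
and is renormalized as usual. Otherwise the phases cut off the overall
divergence. This leaves a logarithm of $\tilde p$ for $d=0$ and a pole for $d=1$.

Only three functions have $d>0$. The gauge field tadpole carries no momentum,
and we take it to be subtracted. In the fermion self-energy both external lines
lie on the same face, because no gauge line is attached to the flavor side of
the open fermion line. What remains is the double trace term
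\begin{equation}
\frac12\int_p \tr A_\mu(p)\,\tr A_\nu(-p)\,\Pi_{\mu\nu}(p)
\end{equation}
of the effective action, at genus zero. As long as the sum of its graphs has no
pole, the power counting allows only logarithmic, integrable, singularities in
any vertex function.

\section{The residue as a vacuum amplitude}
\label{vac}

The graphs of $\Pi_{\mu\nu}$ depend on $\Theta$ only through $x=\tilde p$, which
we may treat as an independent vector. Let $k$ be the difference between the
momenta of the two faces on which the external lines end. Then
\begin{equation}
\Pi_{\mu\nu}=\int_k e^{ik\cdot x}H_{\mu\nu}(k,p),
\end{equation}
where $H_{\mu\nu}$ is a sum of commutative planar graphs, of dimension $-2$. The
behavior at $x\to0$ is fixed by the expansion of $H_{\mu\nu}$ at large $k$.

Each term of that expansion \cite{Smirnov} comes from a hard subgraph containing
a ring of lines that separates the two faces. Since $p$ must cross the ring, the
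subgraph has at least one leg on each side of it. By (\ref{deg}), its degree is
one only if it has exactly one gauge leg on each side. As the graph is one
particle irreducible, these legs must be the external ones, and the subgraph is
the whole graph. Hence
\begin{equation}
H_{\mu\nu}(k,p)=H_{\mu\nu}(k,0)\big|_{M=0}+O(|k|^{-3})
\end{equation}
up to logarithms in the remainder, which therefore cannot produce a pole.

Let us use a background field gauge \cite{Abbott}. A constant background field
on a face shifts the momentum of that face in every line and vertex bordering
it. An external line with $p=0$ thus acts as a derivative with respect to the
face momentum. Define $G(k)$ as the sum of all one particle irreducible planar
vacuum graphs with an ordered pair of distinct {\em marked} color faces. The
momenta of the marked faces differ by $k$ and carry no factor $N$. The remaining
face momenta are integrated. Then
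$H_{\mu\nu}(k,0)=-\partial_\mu\partial_\nu G(k)$, and the pole of
$\Pi_{\mu\nu}$ is the leading term of
\begin{equation}
x_\mu x_\nu\,\hat G(x),\qquad \hat G(x)=\int_k e^{ik\cdot x}G(k).
\end{equation}

At $M=0$ the function $G$ is dimensionless. The coupling $e$ does not run
\cite{CSW}, and wave function renormalizations cancel in vacuum graphs. A change
of the renormalization scale can then only add a constant to $G$, so that
\begin{equation}
G(k)=\chi\ln k^2+\mbox{const},\qquad
\hat G(x)=-\frac{\chi}{2\pi|x|^3}\quad(x\neq0).
\label{G}
\end{equation}
This gives (\ref{pole}). For comparison, a complex adjoint scalar would
contribute $\chi=2$ at one loop and an adjoint Dirac fermion $\chi=-2$. These
values reproduce the size and the relative sign of the poles found in
\cite{Asano}.

An $L$-loop vacuum graph has $L+1$ faces, two of which are marked. Therefore
\begin{equation}
\chi=\sum_{a,b\geq0}\chi_{ab}\,(e^2N)^a(e^2N_f)^b,\qquad a+b=L-1 .
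\label{ab}
\end{equation}
For $L\leq5$ every term has either $a\leq1$ or $b\leq2$. We shall compute these
two families in different gauges, so we need to know how $\chi$ depends on the
gauge.

Along a family of linear gauges with parameter $\eta$, the two point vertex
function obeys the Nielsen identity \cite{Nielsen}
\begin{equation}
\partial_\eta\Gamma^{(2)}=\Gamma^{(2)}{\cal C}+{\cal C}^{T}\Gamma^{(2)} .
\end{equation}
Here ${\cal C}$ is a two point function with an insertion of the BRST variation
of $A_\mu$. It starts at one loop and has degree zero, so it is at most
logarithmic in $x$. An identity of the same form relates the background gauges
to the ordinary ones \cite{GHS}. A pole on the right hand side can only come
from a pole of $\Gamma^{(2)}$ of lower order. It is multiplied by at least one
factor $N$, from a closed face of ${\cal C}$ or from the contraction of two
traces. Consequently, $\chi_{ab}$ is gauge independent whenever $\chi_{a'b'}=0$
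for all $a'<a$ and $b'\leq b$. This will hold for every coefficient up to five
loops. As is customary for these models \cite{Giombi,Thermal}, we include the
light-cone gauge among the admissible linear gauges. The coefficients with
$a\leq1$ and $b\leq2$ will be obtained in both gauges.

\section{Terms with at most one closed color face}
\label{largeNf}

In this section we set $M=0$, use the Landau gauge, and keep
\begin{equation}
\tau=e^2N_f/16
\end{equation}
fixed. Integrating out the fermions produces nonlocal gauge vertices. It also
adds $N_f|k|{\cal P}_{\mu\nu}/16$ to the quadratic form, ${\cal P}_{\mu\nu}$
being the transverse projector. The dressed propagator is
\begin{equation}
D_{\mu\nu}(k)=\frac{e^2}{(1+\tau^2)|k|}
\big(\tau{\cal P}_{\mu\nu}+\epsilon_{\mu\nu\rho}\hat k_\rho\big).
\end{equation}
The terms of order $N^a$ in $G$ are the graphs of this effective theory with
$a+1$ loops.

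At one loop, up to constants, the two transverse modes give $\ln k^2$. The
longitudinal mode and its Lagrange multiplier give another $\ln k^2$, and the
ghosts give $-2\ln k^2$. Hence $\chi_{0b}=0$ for all $b$.

At two loops there are three color faces. The graphs are the two ``theta''
graphs, made of gauge lines or of gauge and ghost lines, and the ``figure
eight'' built on the quartic vertex. We need the coefficient of
$\ln(\Lambda/|k|)$, where $\Lambda$ is an ultraviolet scale. There are two cases.

1. The marked faces share a line. Cutting that line leaves a planar
self-energy. These contributions therefore add up to the first order variation
of the one-loop determinants under the self-energy corrections. The ghost two
point function is
\begin{equation}
k^2-2N\int_l\frac{k_\mu k_\nu D_{\mu\nu}(l)}{(k+l)^2}
=k^2\Big[1+c\,\ln\frac{\Lambda}{|k|}+\mbox{const}\Big],\qquad
c=-\frac{2e^2N}{3\pi^2}\frac{\tau}{1+\tau^2}.
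\end{equation}
The ghost vertex is finite in the Landau gauge \cite{Taylor} and $e$ is not
renormalized. The Slavnov-Taylor identity then gives $Z_A^{1/2}Z_{\rm ghost}=1$,
as in \cite{Gracey}. The logarithmic correction to the transverse quadratic form
is thus the overall factor $1-2c\ln(\Lambda/|k|)$. Two transverse modes and the
ghosts give
\begin{equation}
G_{\rm I}=(-4c-2c)\ln\frac{\Lambda}{|k|}
=\frac{4e^2N}{\pi^2}\frac{\tau}{1+\tau^2}\ln\frac{\Lambda}{|k|}.
\label{GI}
\end{equation}

2. The marked faces share no line. They are then the two petals of the figure
eight, which is a fermion loop with two self-energy insertions. The quartic
vertex is $(N_f/4)\tr(iS\sla{A})^4$, with $S(v)=-i\sla{v}/v^2$. There are two
planar contractions and two orderings of the marks, so the total weight is
$NN_f$. The graph has only an overall logarithmic divergence, whose coefficient
may be computed at $k=0$. Let $l$ be the momentum of the gauge lines, $v$ that
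of the fermion inside each self-energy, and $w=v+l$. Using
\begin{equation}
\gamma_\mu\,\sla{v}\,\gamma_\nu{\cal P}_{\mu\nu}(l)=-2(v\cdot\hat l)\,\sla{\hat l},
\qquad
\gamma_\mu\,\sla{v}\,\gamma_\nu\epsilon_{\mu\nu\rho}\hat l_\rho=-2i\,v\cdot\hat l ,
\end{equation}
we obtain
\begin{equation}
G_{\rm II}=\frac{8e^4NN_f}{(1+\tau^2)^2}\int_l\frac1{l^2}\int_v
\frac{(v\cdot\hat l)^2}{v^4w^4}
\Big\{\tau^2\big[2(w\cdot\hat l)^2-w^2\big]-w^2\Big\}.
\label{eight}
\end{equation}
The $v$ integrals converge. We reduce them with $2v\cdot l=w^2-v^2-l^2$ and
$2w\cdot l=w^2-v^2+l^2$. In three dimensions $\int_v1/(v^2w^2)=1/(8|l|)$, while
the dimensionally regularized integrals of $1/(v^4w^2)$ and $1/(v^4w^4)$ vanish.
This gives
\begin{equation}
\int_v\frac{(v\cdot\hat l)^2}{v^4w^2}=\frac1{16|l|},\qquad
\int_v\frac{(v\cdot\hat l)^2(w\cdot\hat l)^2}{v^4w^4}=\frac1{32|l|}.
\end{equation}
The term with $\tau^2$ in the braces of (\ref{eight}) drops out, and
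\begin{equation}
G_{\rm II}=-\frac{4e^2N}{\pi^2}\frac{\tau}{(1+\tau^2)^2}\ln\frac{\Lambda}{|k|}.
\label{GII}
\end{equation}

Adding (\ref{GI}) and (\ref{GII}) and comparing with (\ref{G}), we find
\begin{equation}
\chi\big|_{a=1}=-\frac{2e^2N}{\pi^2}\,\frac{\tau^3}{(1+\tau^2)^2}.
\label{chiA}
\end{equation}
Each of the two contributions has a three-loop term, linear in $\tau$, and these
cancel. The next section confirms this cancellation in another gauge.

\section{Terms with one fermion loop}
\label{one}

We now restore the mass. We take $M>0$ without loss of generality, since parity
reverses the signs of $M$ and $e^2$ together. Rotate the axes so that
$x=(0,0,\beta)$, and choose the gauge $n\cdot A=0$ with $n=(1,i,0)$. There are
no ghosts and no gauge self-interactions, so $\chi_{a0}=0$.

For a color face of momentum $\ell$ we write $z=\ell_1+i\ell_2$ and $t=\ell_3$.
The marks are generated by integrating every color face with the weight
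\begin{equation}
\varrho=1+\rho_+e^{ix\cdot\ell}+\rho_-e^{-ix\cdot\ell}.
\end{equation}
The coefficient of $\rho_+\rho_-$ in the resulting vacuum energy density $V$ is
$N^2\hat G(x)$. As a regulator we include in $\varrho$ a smooth cutoff on $|z|$,
to be removed at fixed flavor momenta. We use the notation
\begin{equation}
\lambda=\frac{e^2N}{2\pi},\qquad
\langle F\rangle=\int\frac{dt}{2\pi}\,\varrho\,F,\qquad
\db=\frac{\partial}{\partial\bar z},\qquad
\db\,\frac1{\pi z}=\delta^2(z).
\end{equation}
The matrices $E_+$ and $E_-$ have a single unit entry, in the positions $12$ and
$21$ respectively.

The planar self-energy of a fermion bordering a flavor face of momentum $f$ is
the sum of rainbow graphs. We follow \cite{Giombi,Thermal}, in a form that holds
for any weight. The rainbow equation is
\begin{equation}
S^{-1}(\ell)=i\sla{(\ell-f)}+M+N\int_{\ell'}\varrho(\ell')\,
\gamma_\mu S(\ell')\gamma_\nu\,\Delta_{\mu\nu}(\ell'-\ell).
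\end{equation}
Since $\epsilon_{\mu\nu\rho}n_\rho\gamma_\mu S\gamma_\nu=2i(E_+\tr S-S_{21})$,
the solution has the form
\begin{equation}
S^{-1}=\begin{pmatrix}h+iT& iX\\ iY& h-iT\end{pmatrix},\qquad
Y=n\cdot(\ell-f),\quad T=(\ell-f)_3 ,
\end{equation}
where $h$ and $X$ do not depend on $t$. With $P=\det S^{-1}$, they satisfy
\begin{equation}
\db h=i\lambda\langle S_{21}\rangle=\lambda Y\langle P^{-1}\rangle,\qquad
\db X=1-\lambda\langle\tr S\rangle=1-2\lambda h\langle P^{-1}\rangle ,
\label{SD}
\end{equation}
and $h\to M$, $X-\bar Y\to0$ at infinity. Let $\mu$ be the solution of
$\db\mu=\lambda\langle P^{-1}\rangle$ that vanishes at infinity. Substitution
shows that (\ref{SD}) is solved by
\begin{equation}
h=m+Y\mu,\qquad X=\bar Y-2m\mu-Y\mu^2,\qquad P=(\ell-f)^2+m^2 ,
\label{sol}
\end{equation}
with a constant $m$. The condition on $h$ gives
$m=M-4\pi\lambda\int_\ell\varrho/P$. After the cutoff is removed and the linear
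divergence discarded, this becomes
\begin{equation}
m=M+\lambda m-\frac{\lambda}{\beta}\,e^{-\beta m}
\big(\rho_+e^{ix\cdot f}+\rho_-e^{-ix\cdot f}\big).
\end{equation}
Its expansion is
$m=m_0+\rho_+\delta_+m+\rho_-\delta_-m+\rho_+\rho_-\delta_{+-}m+\cdots$, with
\begin{equation}
m_0=\frac{M}{1-\lambda},\qquad
\delta_\pm m=-\frac{\lambda\,e^{-\beta m_0}}{(1-\lambda)\beta}\,e^{\pm ix\cdot f},
\qquad \delta_{+-}m=O(1/\beta).
\label{dm}
\end{equation}

In a graph with a single fermion loop, a marked face is bounded by a cyclic
chain of fermion lines and self-energies. The sum of these chains is
$-\tr\ln S^{-1}=-\ln P$, so that
\begin{equation}
\frac{\partial V_1}{\partial\rho_+}=-NN_f\int_\ell e^{ix\cdot\ell}\ln P
=NN_f\,e^{ix\cdot f}\,\frac{(1+\beta m)e^{-\beta m}}{2\pi\beta^3}.
\end{equation}
Differentiating with respect to $\rho_-$ and using (\ref{dm}), we get
\begin{equation}
\hat G\big|_{b=1}=\frac{e^2N_f}{4\pi^2}\,
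\frac{m_0\,e^{-2\beta m_0}}{(1-\lambda)\beta^2}.
\end{equation}
There is no term in $\beta^{-3}$. Hence $\chi_{a1}=0$ for all $a$.

\section{Terms with two fermion loops}
\label{two}

In the same gauge, a planar graph with two fermion loops is a closed ladder. Its
rails are full fermion propagators $S_1$ and $S_2$, which border flavor faces of
momenta $f_1$ and $f_2$. The ladder with one rung is one particle reducible and
must be left out. If $K$ is the operation of adding a rung and $q=f_1-f_2$, then
\begin{equation}
V_2=\frac{N_f^2}{2}\int_q{\cal L},\qquad
{\cal L}=-\sum_{r\geq2}\frac1r\,{\rm Tr}\,K^r .
\label{V2}
\end{equation}
The integral over $q$ is regularized analytically. This does not interfere with
the color symmetry, since a flavor momentum is just a constant background for
the flavor group. From here on $q$ stands for $|q|$ wherever a scalar is meant.

The operator $K$ is the linearization of (\ref{SD}) under
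$\delta S=-S_1(\delta h+iE_+\delta X)S_2$. Acting on the column
$(\delta h,\delta X)$, it equals $\db^{-1}{\cal A}$, where
\begin{equation}
{\cal A}=\lambda\left\langle\frac1{P_1P_2}
\begin{pmatrix}i\omega-\zeta_h&-Y_1Y_2\\ \Omega& i\omega+\zeta_h\end{pmatrix}
\right\rangle
\label{A}
\end{equation}
and
\begin{equation}
\omega=Y_1T_2-Y_2T_1,\qquad \zeta_h=h_1Y_2+h_2Y_1,\qquad
\Omega=2h_1h_2-2T_1T_2-X_1Y_2-X_2Y_1 .
\end{equation}
Thus, with $z_{ij}=z_i-z_j$ and a principal value for $r=2$,
\begin{equation}
{\cal L}[{\cal A}]=-\sum_{r\geq2}\frac1r\int\prod_{i=1}^r\frac{d^2z_i}{\pi}\,
\frac{\tr[{\cal A}(z_1)\cdots{\cal A}(z_r)]}{z_{12}z_{23}\cdots z_{r1}}.
\label{L}
\end{equation}
We first sum this series, treating the masses $m_1$ and $m_2$ of (\ref{sol}) as
independent of $\lambda$.

The self-energies can be removed from ${\cal A}$ by a two dimensional gauge
transformation. Put
\begin{equation}
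\mu=\mu_1+\mu_2,\qquad \sigma=m_1+m_2,\qquad \zeta=m_1Y_2+m_2Y_1 .
\end{equation}
From (\ref{sol}) we have $\zeta_h=\zeta+\mu Y_1Y_2$ and
\begin{equation}
\Omega-2\mu\zeta-\mu^2Y_1Y_2+P_1+P_2=q^2+\sigma^2 .
\end{equation}
For $g=1+\mu E_-$ these identities, together with
$\db\mu=\lambda\langle P_1^{-1}+P_2^{-1}\rangle$, give
\begin{equation}
{\cal A}'=g{\cal A}g^{-1}+(\db g)g^{-1}=\lambda\,(iC+B{\cal M}),\qquad
{\cal M}(z)=\begin{pmatrix}-\zeta&-Y_1Y_2\\ q^2+\sigma^2&\zeta\end{pmatrix},
\label{Ap}
\end{equation}
where $B=\langle1/P_1P_2\rangle$ and $C=\langle\omega/P_1P_2\rangle$. Notice that
${\cal M}$ is a polynomial in $z$.

The functional (\ref{L}) changes only by the chiral anomaly \cite{PW}. Indeed,
let $\delta{\cal A}=\db\varepsilon+[\varepsilon,{\cal A}]$, with $\varepsilon$
vanishing at infinity. Because
\begin{equation}
\int\frac{d^2z}{\pi}\frac{\db\varepsilon(z)}{(z'-z)(z-z'')}
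=\frac{\varepsilon(z')-\varepsilon(z'')}{z'-z''},
\end{equation}
the $\db\varepsilon$ term with $r+1$ rungs cancels the commutator term with $r$
rungs. What is left is
$\delta{\cal L}=-\pi^{-1}\int d^2z\tr({\cal A}\,\partial_z\varepsilon)$. The entry
${\cal A}_{12}$ is invariant under our transformation, and so
\begin{equation}
{\cal L}[{\cal A}']-{\cal L}[{\cal A}]
=-\frac1\pi\int d^2z\,{\cal A}_{12}\,\partial_z\mu .
\end{equation}
At fixed masses this is exactly of order $\lambda^2$, and the term of
${\cal L}[{\cal A}']$ with $r$ rungs is exactly of order $\lambda^r$. It follows
that
\begin{equation}
{\cal L}[{\cal A}]={\cal L}_2+W .
\end{equation}
Here ${\cal L}_2$ is the two rung ladder with free propagators of masses $m_1$
and $m_2$. The remainder $W$ is the sum of the terms of ${\cal L}[{\cal A}']$
with $r\geq3$, all of which converge absolutely.

The function $C$ drops out of $W$. Inserting the unit matrix at a point $z$ in
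all positions of a cycle of two or more points multiplies the integrand by
$\sum_i[(z_i-z)^{-1}-(z_{i+1}-z)^{-1}]=0$.

In the remaining terms all points have the same weight $B$, so we may symmetrize
\begin{equation}
\frac{\tr[{\cal M}(z_1)\cdots{\cal M}(z_r)]}{z_{12}\cdots z_{r1}}
\label{cycle}
\end{equation}
over the $z_i$. For $r\geq3$ the result has at most simple poles at $z_i=z_j$.
A symmetric function cannot have such poles, so it is a polynomial. It is bounded
in each variable, because ${\cal M}(z)\simeq-z^2E_+$ at large $z$. It is therefore
a constant $s_r$, and
\begin{equation}
W=-\sum_{r\geq3}\frac{s_r}{r}\,\varphi^r,\qquad
\varphi=\frac\lambda\pi\int d^2z\,B=4\pi\lambda\int_\ell\frac{\varrho}{P_1P_2}.
\end{equation}

To find $s_r$, send $z_r\to\infty$ in (\ref{cycle}). The cycle opens, and $s_r$ is
the symmetrization of
$[{\cal M}(z_1)\cdots{\cal M}(z_{r-1})]_{21}/(z_{12}\cdots z_{r-2,r-1})$. Define
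also $s_2={\cal M}_{21}=q^2+\sigma^2$, and consider the problem
\begin{equation}
\db\Psi=\lambda B{\cal M}\Psi,\qquad \Psi\to(1,0)^T\ \mbox{ as }z\to\infty .
\end{equation}
Its iterative solution shows that the coefficient of $1/z$ in the lower component
of $\Psi$ is $\sum_{r\geq2}s_r\varphi^{r-1}$. On the other hand, let $\db U=\lambda
B$ with $U\simeq\varphi/z$ at infinity. Since ${\cal M}$ is holomorphic,
$e^{U{\cal M}}(1,0)^T$ solves the differential equation. As
${\cal M}^2\simeq-q^2z^2$, its two components behave at infinity as
\begin{equation}
\alpha=\cos q\varphi-\frac\sigma q\sin q\varphi
\qquad\mbox{and}\qquad \frac{q^2+\sigma^2}{qz}\sin q\varphi .
\end{equation}
Dividing by $\alpha$ gives $\Psi$. Hence
\begin{equation}
\sum_{r\geq2}s_r\varphi^{r-1}=\frac{(q^2+\sigma^2)\sin q\varphi}{q\,\alpha}
=-\frac{\partial\ln\alpha}{\partial\varphi}-\sigma ,
\end{equation}
and we arrive at
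\begin{equation}
W=\ln\Big(\cos q\varphi-\frac\sigma q\sin q\varphi\Big)+\sigma\varphi
+\frac12(q^2+\sigma^2)\varphi^2 .
\label{W}
\end{equation}
For example, $s_3=\sigma(q^2+\sigma^2)$, which also follows directly from
(\ref{cycle}).

The cutoff can now be removed. The only divergence of ${\cal L}_2$ is a logarithm
independent of $q$, of the masses and of $\rho_\pm$. Moreover,
\begin{equation}
\varphi=\frac\lambda q\arctan\frac q\sigma+4\pi\lambda(\rho_+J_++\rho_-J_-),\qquad
J_\pm=\int_\ell\frac{e^{\pm ix\cdot\ell}}{P_1P_2}.
\label{phi}
\end{equation}

It remains to extract from (\ref{V2}) the term in $\rho_+\rho_-\beta^{-3}$. Each
factor $\rho_\pm$ enters either explicitly, through $\varrho$, or through one of the
masses, as in (\ref{dm}). This gives four cases. In the last three, each mass is
differentiated at most once. That produces only integrable singularities, namely
$1/|Y_j|$ in ${\cal A}$ and at most $1/q^2$ in ${\cal L}$. There we may set $M=0$ after
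differentiating, which yields the leading term at $\beta M\to0$.

1. Both factors enter through the same mass. Their phases cancel, so the $q$
integral does not involve $x$. By dimensional analysis the integrals of
$\partial^2{\cal L}/\partial m_j^2$ and $\partial{\cal L}/\partial m_j$ are of order $M$ and
$M^2$, up to the logarithms of mass renormalization. By (\ref{dm}) the contribution
is $O(M/\beta^2)$, and gives no pole.

2. Both factors enter explicitly. The contribution of ${\cal L}_2$ to $G(k)$ is the
ring of two one-loop polarization tensors, which is the constant $\tau^2$. That of
$W$ is proportional to $\int_qq^2J_+J_-$, the Fourier transform of
\begin{equation}
\int_{f_1}\int_{f_2}\frac{(f_1-f_2)^2}{f_1^2(f_1-k)^2f_2^2(f_2-k)^2}=-\frac1{128}.
\end{equation}
Both are constants and give nothing at $x\neq0$.

3. One factor enters explicitly and the other through $m_j$. The ladder
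${\cal L}_2$ is even under the reversal of both masses and does not contribute. From
$W$ we get multiples of
\begin{equation}
\int_qe^{\mp ix\cdot f_j}J_\pm\qquad\mbox{and}\qquad
\int_qq\,e^{\mp ix\cdot f_j}\frac{\partial J_\pm}{\partial m_j}.
\end{equation}
In the first, the other flavor momentum appears in a single massless propagator, so
its integral is scaleless. In the second,
$\partial J_\pm/\partial m_j\to-e^{\pm ix\cdot f_j}/(4\pi q^2)$. The phases cancel and the
integral is again scaleless. Both vanish.

4. One factor enters through $m_1$ and the other through $m_2$. We need the
coefficient of $m_1m_2$ in ${\cal L}$ at $\varrho=1$. For ${\cal L}_2$ we use (\ref{A}) with
$h_j=m_j$ and $X_j=\bar Y_j$. The terms with $m_1m_2$ in the numerator of
$\tr[{\cal A}(z){\cal A}(z')]$ are
\begin{equation}
2m_1m_2\,(Y_1Y_2'+Y_2Y_1'-Y_1Y_2-Y_1'Y_2')=-2m_1m_2(z-z')^2 .
\end{equation}
The denominator in (\ref{L}) cancels, and ${\cal L}_2$ contains
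$-m_1m_2\varphi^2=-m_1m_2(\pi\lambda/2q)^2$. For $W$ we insert
$q\varphi=\pi\lambda/2-\lambda\sigma/q+O(\sigma^3)$ in (\ref{W}). The term of second order is
\begin{equation}
\frac{\sigma^2}{2q^2}\Big[\Big(\frac{\pi\lambda}2\Big)^2
-(1-\lambda)^2\tan^2\frac{\pi\lambda}2\Big].
\end{equation}
Altogether,
\begin{equation}
\frac{\partial^2{\cal L}}{\partial m_1\partial m_2}\bigg|_{M\to0}
=-\frac{(1-\lambda)^2}{q^2}\tan^2\frac{\pi\lambda}{2}.
\label{mixed}
\end{equation}

Only the last case contributes. Multiplying (\ref{mixed}) by
$\delta_+m_1\delta_-m_2+\delta_-m_1\delta_+m_2$, we obtain
\begin{equation}
N^2\hat G\big|_{b=2}\simeq-\frac{N_f^2\lambda^2}{\beta^2}\tan^2\frac{\pi\lambda}{2}
\int_q\frac{\cos x\cdot q}{q^2}
=-\frac{N_f^2\lambda^2}{4\pi\beta^3}\tan^2\frac{\pi\lambda}{2},
\end{equation}
that is,
\begin{equation}
\chi\big|_{b=2}=\frac{e^4N_f^2}{8\pi^2}\,\tan^2\frac{e^2N}{4}.
\label{chiB}
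\end{equation}
This holds to all orders in $e^2N$ in the light-cone gauge. By Section \ref{vac},
its first term is gauge independent.

There are two checks on (\ref{chiB}). First, the factor $1-\lambda$ would become
$1+\lambda$ for $M<0$. It cancels between (\ref{dm}) and (\ref{mixed}), as it must if
the residue is independent of the mass.

Second, for $\lambda\to1$ the commutative planar theory is expected to be dual to
critical scalars with $N_B=2\pi/e^2-N$ colors \cite{AGY,Thermal}. For those,
${\cal L}=\ln\int_\ell\varrho/(P_1P_2)$, and the masses are fixed by keeping
$\int_\ell\varrho/P$ constant. Then $\delta_\pm m=e^{\pm ix\cdot f}/\beta$ and
$\partial^2{\cal L}/\partial m_1\partial m_2=-4/(\pi^2q^2)$ at zero mass. The same steps give
$\chi=2N_f^2/(\pi^2N_B^2)$, which is the limit of (\ref{chiB}).

\section{The five-loop singularity}
\label{five}

We can now collect the coefficients in (\ref{ab}). Sections \ref{largeNf} and
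\ref{one} give $\chi_{0b}=\chi_{a0}=\chi_{a1}=0$. Equations (\ref{chiA}) and
(\ref{chiB}) both give $\chi_{12}=0$. These are all the coefficients with
$a+b\leq3$, so there is no pole up to four loops. At five loops the two remaining
coefficients are
\begin{equation}
\chi_{13}=-\frac{2}{\pi^2}\frac1{16^3}=-\frac1{2048\pi^2},\qquad
\chi_{22}=\frac1{8\pi^2}\frac1{4^2}=\frac{16}{2048\pi^2}.
\end{equation}
This establishes (\ref{main}). Since all lower orders vanish, the result depends
neither on the gauge nor on a finite shift of the CS coefficient. For $N=N_f=1$,
\begin{equation}
\Pi_{\mu\nu}^{\rm 5\,loops}(p)=-\frac{15\,e^8}{4096\,\pi^3}\,
\frac{\tilde p_\mu\tilde p_\nu}{|\tilde p|^3}+\mbox{at most logarithmic terms}.
\end{equation}

Let us see how this term obstructs the loop expansion. One insertion of
(\ref{pole}) in a Landau gauge propagator gives a semidefinite tensor
$\Delta\Pi\Delta$, whose trace has modulus $e^4|\chi|/(2\pi p^2|\tilde p|)$. Its
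integral over $p$ diverges logarithmically at the origin. The coupling to a
fundamental fermion does not vanish at $p=0$, so the divergence appears in the
six-loop fermion self-energy.

Two consecutive insertions are harmless, because
$\tilde p_\mu\Delta_{\mu\nu}\tilde p_\nu=0$. If they are separated by the parity even
part of the one-loop polarization, however, they give $1/\tilde p^2$. This is not
integrable over the noncommutative plane at any fixed energy.

For $N_f<16N$ the residue has the sign produced by an excess of adjoint bosons,
which is the sign associated with tachyonic instabilities in noncommutative gauge
theories \cite{VR,AL}. For $N_f>16N$ it has the sign produced by adjoint fermions.

\section{Conclusions}
\label{concl}

We have followed the UV/IR mixing of the CS field coupled to fundamental fermions
from one to five loops. The single dangerous singularity allowed by power counting
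is measured by one number, the coefficient of $\ln k^2$ in the planar vacuum graphs
with two marked faces. It vanishes up to four loops, and to all orders for graphs
with at most one fermion loop. At five loops it is given by (\ref{main}). Placing
the matter in the fundamental representation therefore delays the nonintegrable
singularity but does not remove it. The effect is not confined to weak coupling:
for $N_f\gg N$, Eq.~(\ref{chiA}) gives a nonzero residue at every value of $\tau$,
tending to $-32N/(\pi^2N_f)$ when the CS term is negligible.

Three questions remain. For $N_f=16N$ the five-loop residue vanishes, and deciding
the fate of that model requires coefficients with $a\geq2$ and $b\geq3$, which our
two resummations do not reach. Our treatment of graphs with handles rests on power
counting, and a convergence theorem that allows massless gauge lines would be
desirable. Finally, the model of \cite{Asano} with a fundamental scalar and a tuned
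Yukawa coupling has not been examined beyond one loop. The reduction to vacuum
graphs used here should also apply to its gauge field self-energy.

\end{document}
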